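\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^2}
\newcommand{\PD}{\check{\mathbb{P}}^2}
\newcommand{\X}{\mathbf{X}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\pr}{\mathsf{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\subsec}[1]{\bigskip\noindent\textbf{#1}\par\nopagebreak\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
\textbf{Planar polynomial differential systems of arbitrary degree\\
with the maximum number of invariant straight lines}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
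\end{center}

\begin{abstract}
A planar polynomial differential system of degree $n$ has invariant straight
lines of total multiplicity at most $3n$, the line at infinity included. We
determine, for every $n$, all the systems which attain this bound. Up to
projective equivalence over $\C$ they are the Fermat system, three exceptional
systems of degrees $4$, $5$ and $7$, the homogeneous systems given by critically
fixed rational maps, and the system $\dot x=1$, $\dot y=y^n$. We also give their
real normal forms. In particular, the known reduced convex foliations of the
projective plane are the only ones. This answers a question of Mar\'in and
Pereira.
\end{abstract}

\subsec{1. Introduction and statement of the main results}

Let
\begin{equation}\label{sys}
\dot x=P(x,y),\qquad \dot y=Q(x,y)
\end{equation}
be a real or complex polynomial differential system of degree $n\ge2$, and let
$X=P\partial_x+Q\partial_y$. We assume that $P$ and $Q$ are coprime and that the
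line at infinity is not filled with singular points.

A straight line $\ell=0$, real or complex, is \emph{invariant} if $\ell$ divides
$X(\ell)$. Its \emph{multiplicity} is the exponent of $\ell$ in the polynomial
$PX(Q)-QX(P)$, and the multiplicity of the line at infinity is $3n$ minus the
degree of this polynomial; see \cite{CLP,Per}. Thus the total multiplicity of the
invariant straight lines is at most $3n$. For distinct lines this bound goes back
to \cite{AGL}.

System \eqref{sys} extends to a foliation of degree $n$ of the complex projective
plane $\PP$. Following \cite{MP}, a foliation of degree $n$ is called
\emph{convex} if its invariant lines have total multiplicity $3n$, and
\emph{reduced convex} if it has $3n$ distinct invariant lines. Every invariant
line of a foliation can be \emph{sent to infinity} by a projective
transformation. This gives a system \eqref{sys} of the same degree, with the same
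multiplicities.

The cubic systems with total multiplicity $9$ were classified by Llibre and Vulpe
\cite{LV}, who obtained $23$ classes; a $24$th class was added in
\cite{Buj,BLV}. For quadratic systems see Schlomiuk and Vulpe \cite{SV}. The
corresponding projective classifications are due to Favre and Pereira \cite{FP}
for $n=2$ and to Bedrouni and Mar\'in \cite{BM3} for $n=3$.

In higher degree, Mar\'in and Pereira listed one infinite family of reduced convex
foliations and three further examples, and asked whether there are others
\cite[Problem 9.1]{MP}. Bedrouni and Mar\'in showed that there are no others for
$n=3,4,5$ \cite{BM18,BM4,BM5}. The homogeneous convex foliations correspond to
rational maps whose critical points are all fixed \cite{BM18}. They were written
down for $n=4,5,6$ in \cite{BM4,BM5,PF}, and these maps were classified in all
degrees in \cite{CGNPP,Hl}. When all the $3n$ lines are real and distinct, their
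configuration is given by a theorem of Panov \cite{Pan}; see also \cite{dB}. As
far as we know, the classification was open for $n\ge6$ in the case of distinct
lines, and for $n\ge4$ in the case of multiple lines.

Here we solve the problem in every degree.

\medskip
\noindent\textbf{Main Theorem.} \emph{A real system \eqref{sys} of degree $n\ge3$
has invariant straight lines of total multiplicity $3n$ if and only if, up to a
real affine transformation and a constant rescaling of time, it is obtained from
one of the following systems by sending one of its real invariant lines to
infinity. Here $\varepsilon=\pm1$ and $\theta=(\sqrt5-2)^2$.}
\[
\begin{array}{lll}
\mathrm{(I)} & \dot x=x^n-x,\quad \dot y=\varepsilon y^n-y; &\\[1mm]
\mathrm{(II)} & \dot w=w^n-w,\quad w=x+iy; &\\[1mm]
\mathrm{(III)} & \dot x=x(x^3-2y^3+1),\quad \dot y=y(2x^3-y^3-1), & n=4;\\[1mm]
\mathrm{(IV)} & \dot x=(x^2-\varepsilon)(x^2-\varepsilon\theta)(x+\sqrt5\,y),&\\
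 & \dot y=(y^2-\varepsilon)(y^2-\varepsilon\theta)(y+\sqrt5\,x), & n=5;\\[1mm]
\mathrm{(V)} & \dot x=x(x^3-1)(x^3+7y^3+1),&\\
 & \dot y=y(y^3-1)(y^3+7x^3+1), & n=7;\\[1mm]
\mathrm{(VI)} & \dot x=p_n(x,y),\quad \dot y=q_n(x,y); &\\[1mm]
\mathrm{(VII)} & \dot x=1,\quad \dot y=y^n. &
\end{array}
\]
\emph{In \textup{(VI)}, $p_n$ and $q_n$ are coprime homogeneous polynomials of
degree $n$ such that the map $[p_n:q_n]$ of the Riemann sphere fixes all its
critical points. Systems \textup{(I)--(V)} have $3n$ distinct invariant lines,
whereas \textup{(VI)} and \textup{(VII)} have multiple ones.}

\emph{The same statement holds over $\C$ for all $n\ge2$. In that case one may
take $\varepsilon=1$ and omit \textup{(II)}.}
\medskip

By \cite{Hl}, the conjugacy classes of the complex maps in (VI) are in bijection
with the isomorphism classes of connected plane graphs with $n-1$ edges, where
multiple edges are allowed and loops are not. Let $h(n)$ be the number of these
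classes.

\begin{corollary}\label{cor}
For $n\ge2$ the reduced convex foliations of degree $n$ are exactly those listed
in \cite{MP}. Up to projective equivalence there are $h(n)+3$ convex foliations of
degree $n$ if $n\in\{4,5,7\}$, and $h(n)+2$ otherwise.
\end{corollary}

For $n=2,3,4,5$ this gives $3$, $4$, $8$ and $17$ foliations. The cubic classes of
\cite{LV,BLV} arise from (I), (II), (VI) and (VII) through the choice of the line
at infinity. We give normal forms only. Unlike \cite{LV}, we do not characterize
each class by affine invariant polynomials.

Section 2 contains preliminary results. In Section 3 we treat multiple lines by
means of the branched covering defined by the Gauss map. In Section 4 we treat
distinct lines. There we show that every invariant line is the mirror of a complex
reflection which preserves the foliation. Reflections are also the goal of the
arguments of \cite{Pan,dB}, which rely on the faces of a real configuration and so
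are not available here. The Main Theorem is proved in Section 5.

\subsec{2. Criteria for the multiplicity of an invariant straight line}

Let $\E$ and $E$ be the Euler vector fields of $\C^3$ and $\C^2$. For plane
vectors, $a\wedge b$ is their determinant. We use the same letter for a point or a
line of $\PP$ and for a corresponding vector or plane of $\C^3$.

A foliation $\F$ of degree $n$ is given by a homogeneous vector field $\X$ of
degree $n$ on $\C^3$, modulo polynomial multiples of $\E$. Its singular points are
the zeros of $\E\wedge\X$, and they are finite in number. A line
$L=\{\ell_L=0\}$ is invariant if $\X(\ell_L)=K_L\ell_L$ for a polynomial $K_L$.
Its multiplicity is the exponent of $\ell_L$ in the form of degree $3n$
\[
I=\det(\E,\X,d\X\cdot\X).
\]
If $Y$ is the vector field of $\F$ in an affine chart, then $I=Y\wedge(dY\cdot Y)$
in that chart.

\emph{In Sections 2--4 the foliation $\F$ is convex of degree $n\ge2$.} We denote
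by $\A$ the set of its invariant lines, so $\{I=0\}$ is the union of the lines of
$\A$. Every singular point lies on a line of $\A$, and two lines of $\A$ meet at a
singular point.

Let $L\in\A$ and choose coordinates with $L=\{z=0\}$. Then $\X$ is congruent
modulo $\E$ to a unique field
\begin{equation}\label{exp}
X=X_0+zX_1+\dots+z^nX_n,
\end{equation}
where $X_j$ is a homogeneous vector field of degree $n-j$ in $(x,y)$. Put
\[
w_j=E\wedge X_j,\qquad J=\det dX_0 .
\]
The form $w_j$ has degree $n+1-j$. We have $w_0\ne0$, and its roots are the
singular points on $L$. Since $nX_0=dX_0\cdot E$,
\begin{equation}\label{top}
(I/z)|_L=X_0\wedge(dX_0\cdot X_0)=w_0J/n .
\end{equation}
After cancelling the common factor of its components, $X_0$ defines a rational map
$f_L\colon L\to L$; compare \cite{BM18,BM4}. For generic $u\in L$, the point
$f_L(u)$ is the limit, as $u'\to u$, of the intersection of $L$ with the tangent
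line of $\F$ at $u'$.

\begin{lemma}\label{l:simple}
The map $f_L$ is not the identity, and its fixed points are singular points of
$\F$. The line $L$ is multiple if and only if $f_L$ is constant. If $L$ is simple,
then $(I/z)|_L$ vanishes at the singular points on $L$, and it vanishes to order
at least $2$ at the critical points of $f_L$.
\end{lemma}

\begin{proof}
The fixed points are roots of $w_0\neq0$, and $J=0$ if and only if $f_L$ is
constant. Now use \eqref{top}. A critical point is a root of $J$. Hence it lies on
a second line of $\A$, and so it is also a root of $w_0$.
\end{proof}

For a multiple line $L$ we denote by $p_L$ the value of $f_L$.

\begin{lemma}\label{l:second}
A singular point $q\in L$ lies on a second line of $\A$, except possibly when $L$
is multiple and $q=p_L$.
\end{lemma}

\begin{proof}
For simple $L$ this follows from Lemma \ref{l:simple}. Let $L$ be multiple, with
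$p_L=[0:1:0]$ and $q=[1:0:0]$. In the chart $x=1$ the field is
$A\partial_y+B\partial_z$, where $z^2\mid B$ and $A(y,0)$ has a zero of finite
order $\iota\ge1$ at $y=0$. Write $s=B/A=\sum_{i\ge2}s_i(y)z^i$. Then
\[
I=\pm A^3\sum_i\kappa_i(y)z^i,\qquad \sum_i\kappa_iz^i=s_y+ss_z .
\]
Suppose that some $s_i$ has a pole at $y=0$, and let $i_0$ be the first such
index. This pole has order at most $\iota$, because $A(y,0)s_{i_0}$ is the first
coefficient of $B-A\sum_{i<i_0}s_iz^i$. The functions $\kappa_i$ with $i<i_0$ and
$\kappa_{i_0}-s_{i_0}'$ are regular at $0$, so $\kappa_{i_0}\ne0$.

Whether or not $i_0$ exists, the first nonzero $\kappa_i$ therefore has a pole of
order at most $\iota+1<3\iota$. Hence $I/z^i$ vanishes at $q$.
\end{proof}

\subsec{3. Systems with a multiple invariant straight line}

The Gauss map $\G\colon\PP\dashrightarrow\PD$ sends $u$ to the tangent line
$u\wedge\X(u)$. It has degree $n$. It is a local isomorphism outside $\{I=0\}$, and
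it contracts each $L\in\A$ to the dual point $L^*$. We write $q^*\subset\PD$ for
the line dual to a point $q$.

Let $B$ be either $\PD$ or its blow-up at one point $L^*$, with $L\in\A$. In the
second case the exceptional curve $\Sigma$ is identified with $L$: the strict
transform of $q^*$, for $q\in L$, meets $\Sigma$ at $q$. Blow up $\PP$ until $\G$
induces a morphism $S\to B$, and take the Stein factorization
\[
S\longrightarrow Z\overset{\pi}{\longrightarrow}B .
\]
Here $Z$ is normal, $S\to Z$ is birational with connected fibres, and $\pi$ is
finite of degree $n$. Let $\tilde L\subset S$ be the strict transform of $L$. In
the second case the map $\tilde L\to\Sigma$ is $f_L$.

For a singular point $q$ let $T_q\subset S$ be the fibre over $q$. It is a
connected curve. Its image in $\PD$ is the whole line $q^*$, because $\G$ is
indeterminate at $q$. We shall use two facts.

\begin{itemize}
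\item[(a)] The map $\pi$ is branched only over $\Sigma$ and over the strict
transforms of the lines $q^*$ with $q$ singular. In particular $\F$ has at least
two singular points, since $\PD$ minus a line is simply connected and $n\ge2$.
\item[(b)] Suppose that the germ of $\pi$ at $\delta\in Z$ is branched only over
two smooth transversal curves. Then the preimage of each of them is irreducible at
$\delta$. Indeed, such a germ is dominated by a map $(u,v)\mapsto(u^N,v^N)$.
\end{itemize}

\begin{lemma}\label{l:two}
If $L$ is simple, then $f_L$ fixes every singular point on $L$. If $L$ is
multiple, then it contains at most one singular point other than $p_L$.
\end{lemma}

\begin{proof}
Take for $B$ the blow-up at $L^*$. Let $q\in L$ be singular with $f_L(q)\ne q$, and
let $\delta\in Z$ be the image of the point $\tilde L\cap T_q$. The image of $T_q$
in $Z$ is a connected curve through $\delta$. It lies over the union of $\Sigma$
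and the strict transform of $q^*$, and the latter does not contain
$\pi(\delta)=f_L(q)$. Hence some component of $T_q$ maps onto a curve through
$\delta$ lying over $\Sigma$.

By (a) and (b) there is only one such curve. If $L$ were simple, the image of
$\tilde L$ would be a second one. If $L$ is multiple, $\tilde L$ is contracted to
$\delta$, and two different points $q$ would give two such curves.
\end{proof}

\begin{proposition}\label{p:VII}
Let $L$ be multiple, and suppose that $p=p_L$ lies on no other line of $\A$. Then
$\F$ is projectively equivalent to \textup{(VII)}.
\end{proposition}

\begin{proof}
Take $B=\PD$, blowing up only over singular points, and let $\Gamma\subset Z$ be
the image of $T_p$. We claim that $\pi^{-1}(p^*)$ is irreducible at every
$\delta\in\Gamma$.

If $\pi(\delta)=L^*$, this follows from (b), since $L$ has at most two singular
points. Otherwise the fibre of $S\to Z$ over $\delta$ is connected, meets $T_p$
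and misses $\tilde L$. The curves contracted by $S\to Z$ are the strict transforms
of the lines of $\A$ and some components of the curves $T_q$. Apart from
$\tilde L$ and the components of $T_p$, none of them meets $T_p$. So the fibre lies
in $T_p$, the germ of $\pi$ at $\delta$ is branched only over $p^*$, and (b)
applies again.

The curve $\pi^{-1}(p^*)$ is connected, being the support of an ample divisor. By
the claim it equals $\Gamma$. Hence $L$ is the only curve of $\PP$ which $\G$ maps
into $p^*$.

The line $L$ has a second singular point $q$, for otherwise $\A=\{L\}$ and $p$
would be the only singular point. Send $L$ to infinity, with $p=[0:1:0]$ and
$q=[1:0:0]$. The curve $P=0$ is mapped into $p^*$, so $P$ is constant, say $P=1$.
All affine invariant lines are horizontal, and by Lemma \ref{l:second} there is at
least one. Thus $I=Q_x+QQ_y$ depends only on $y$.

Let $\rho(y)x^\alpha$ be the leading term of $Q$ with respect to $x$. If
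$\alpha\ge1$, the coefficient of $x^{2\alpha}$ in $I$ gives $\rho\rho'=0$. Then
$\rho$ is constant and no horizontal line is invariant, a contradiction. So
$Q=Q(y)$ and $I=QQ'$. Every root of $Q'$ is a root of $Q$, whence $Q=c(y-y_0)^n$.
\end{proof}

\begin{proposition}\label{p:VI}
Suppose that $\A$ contains a multiple line $L$, and that every singular point lies
on at least two lines of $\A$. Then $\F$ is projectively equivalent to a system
\textup{(VI)}.
\end{proposition}

\begin{proof}
By Lemma \ref{l:two} and (a), $L$ has exactly two singular points $p$ and $q$. The
other lines of $\A$ are $a\ge1$ lines through $q$ and $b\ge1$ lines through $p$.
The singular points are $p$, $q$ and the $ab$ crossing points.

\smallskip\noindent\textbf{Case $a,b\ge2$.}
Each line other than $L$ has at least three singular points, so it is simple. Let
$M\neq L$ be a line of $\A$ through $q$. By Lemma \ref{l:two}, $f_M$ has at least
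three fixed points. So it has degree at least $2$, and hence at least two critical
points. But by Lemma \ref{l:simple} only $q$ can be critical. This case does not
occur.

\smallskip\noindent\textbf{Case $a=b=1$.}
Take $\A$ as the coordinate triangle and write the affine field as
$x\alpha\,\partial_x+y\beta\,\partial_y$. The points whose tangent line avoids the
three vertices form the open set $U=\{xy\alpha\beta(\alpha-\beta)\ne0\}$. By (a),
$U$ is a connected finite unramified covering of $(\C^*)^2$, so
$U\cong(\C^*)^2$. Its invertible regular functions, modulo constants, form a group
of rank $2$. Hence $\alpha$, $\beta$ and $\alpha-\beta$ are monomials. Then
$\alpha$ and $\beta$ are proportional and $n\le1$. This case does not occur.

\smallskip\noindent\textbf{Case $\min(a,b)=1<\max(a,b)$.}
There are a line $M\in\A$ and a point $o\notin M$ such that all the other lines
pass through $o$ and all the other singular points lie on $M$. The line $M$ has at
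least three singular points, so it is simple.

Take for $B$ the blow-up at $M^*$. In the affine plane $\PD\setminus o^*$ the
branch locus is contained in finitely many lines through $M^*$. By homotheties,
the complement of these lines has the homotopy type of its intersection with any
small ball centred at $M^*$. So the preimage of this intersection is connected,
and hence $\pi^{-1}(\Sigma)$ is connected. By (b) it is irreducible, so it is the
image of $\tilde M$. With $M=\{z=0\}$ and the notation \eqref{exp} we have
\[
\G=[-zX(y):zX(x):xX(y)-yX(x)],
\]
so $\pi$ is unramified along this curve. Therefore $\deg f_M=n$, and the
components of $X_0$ are coprime.

Put $o$ at the origin. Then $I/z$ is a form in $x,y$. By Lemmas \ref{l:simple} and
\ref{l:two}, all critical points of $f_M$ are fixed. It remains to show that
$X=X_0$. Suppose that $X_k$ is the first nonzero term after $X_0$. Then
\begin{equation}\label{lin}
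X_k\wedge(dX_0\cdot X_0)+X_0\wedge(dX_0\cdot X_k+dX_k\cdot X_0)=0 .
\end{equation}
Consider a critical point of local degree $r\ge2$, and choose coordinates $(x,t)$
in which it is $t=0$. At $x=1$ we have $X_0(x)=A+O(t)$ with $A\ne0$, and
$X_0(t)=O(t^r)$. If $X_k(t)=\eta t^l+\cdots$ with $\eta\neq0$ and $l<r$, then the
coefficient of $t^l$ in \eqref{lin} is
\[
-nA^2\eta+(n-k-l)A^2\eta\ne0 .
\]
Hence $X_k(t)=O(t^r)$, and $X_0\wedge X_k$ vanishes to order at least $r$ at this
point. The sum of these $r$ over the critical points is at least $2n$, while
$X_0\wedge X_k$ has degree $2n-k$. So $X_0\wedge X_k=0$, and $X_k=0$ by
coprimality. This is a contradiction.
\end{proof}

Lemma \ref{l:second} and Propositions \ref{p:VII} and \ref{p:VI} give the
following result.

\begin{theorem}\label{t:mult}
A convex foliation of degree $n\ge2$ with a multiple invariant line is
projectively equivalent to a system \textup{(VI)} or to \textup{(VII)}.
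\end{theorem}

\subsec{4. Systems with $3n$ distinct invariant straight lines}

In this section $\A$ consists of $3n$ simple lines. For a singular point $p$ let
$m_p$ be the number of lines of $\A$ through $p$, and put $r_p=m_p-1$. Let $F_p$
be the product of the equations of these lines. We omit the index $p$ when the
point is clear.

\subsec{4.1. Singular points and centres of the lines}

The first lemma is known \cite{BM18,BM4}. We include a short proof.

\begin{lemma}\label{l:sing}
Let $Y$ be the field of $\F$ in an affine chart centred at a singular point $p$.
Then $m_p\ge2$, the linear part of $Y$ is invertible, and the lowest homogeneous
part of $E\wedge Y$ is proportional to $F_p$. If $m_p\ge3$, the linear part is a
multiple of $E$.
\end{lemma}

\begin{proof}
Let $\nu\ge1$ and $\mu\ge2$ be the orders at $p$ of $Y$ and of $w=E\wedge Y$. Since
$F_p$ divides $w$, we have $m\le\mu$. The identity
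\[
I\,E=Y(w)\,Y-w\;dY\cdot Y
\]
gives $m\ge\mu+2\nu-2$. Hence $\nu=1$ and $m=\mu$. If $m\ge3$, the quadratic part
of $w$ vanishes, so the linear part of $Y$ is a nonzero multiple of $E$. If $m=2$,
the quadratic part of $I$ is nonzero, and it equals that of $w$ times
$\det dY(p)$.
\end{proof}

Fix $L\in\A$ and use the notation \eqref{exp}. By Lemma \ref{l:sing} the roots of
$w_0$ are simple and the components of $X_0$ are coprime. So $L$ contains $n+1$
singular points, and
\begin{equation}\label{count}
\sum_{p\in L}r_p=3n-1,\qquad \sum_{p\in L}m_p=4n .
\end{equation}
Also $m_p\le n+1$, since the lines through $p$ meet a line of $\A$ not through $p$
at distinct singular points.

For singular $p\in L$ choose a linear form $\ell_p(x,y)$ vanishing at $p$. The
lines through $p$ other than $L$ are given by
\[
R_p=\prod_{i=1}^{r}(\ell_p-c_iz)=\sum_{j=0}^{r}a_{p,j}\,\ell_p^{\,r-j}z^j=0 ,
\qquad r=r_p .
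\]
We put $a_{p,j}=0$ for $j>r_p$. The form $R_p$ divides $X(\ell_p)$, and $I/z$ is
proportional to $\prod_pR_p$. By \eqref{top}, $J$ is proportional to
$\prod_p\ell_p^{\,r_p-1}$. It follows that
\[
X_0(\ell_p)=\ell_p^{\,r_p}G_p\quad\text{with }G_p(p)\ne0 .
\]

\begin{lemma}\label{l:centre}
There is a unique point $o_L\notin L$ such that $X_1=0$ when $o_L=[0:0:1]$.
\end{lemma}

\begin{proof}
Since $R_p$ divides $X(\ell_p)$, the form $X_1(\ell_p)$ is divisible by
$\ell_p^{\,r_p-1}$. So $J$ divides $X_0\wedge X_1$, and the quotient is a linear
form. For a constant vector $v$ we have $X_0\wedge\partial_vX_0=(J/n)\,E\wedge v$.
Hence there is exactly one $v$ with $X_0\wedge(X_1+\partial_vX_0)=0$. By
coprimality this means $X_1+\partial_vX_0=0$. Moving the origin to $v$ replaces
$X_1$ by $X_1+\partial_vX_0$.
\end{proof}

We call $o_L$ the \emph{centre} of $L$, and from now on we place it at the origin
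in \eqref{exp}. An integer $j\ge1$ is a \emph{weight} of $L$ if $X_j\ne0$. Weights
exist: otherwise $R_p=\ell_p^{\,r_p}$, so all $r_p$ equal $1$, contrary to
\eqref{count}.

Let $k\ge2$ be the least weight. Let $k'$ be the least weight not divisible by
$k$, if there is one. Our aim is to show that $k'$ does not exist.

Let $j\in\{k,k'\}$. We call a series in $z$ \emph{$j$-regular} if all its exponents
smaller than $j$ are multiples of $k$. Products and quotients of $j$-regular
series are $j$-regular, and the coefficient of $z^j$ in a product involves only
the coefficients of $z^0$ and $z^j$ of the factors.

\begin{lemma}\label{l:weight}
For $j\in\{k,k'\}$ each $R_p$ is $j$-regular; in particular $a_{p,1}=0$. Some
$a_{p,j}$ is nonzero. The singular points of $L$ at which $w_j$ does not vanish
form the set
\[
\N_j=\{p\in L:\ r_p=j,\ a_{p,j}\ne0\}.
\]
\end{lemma}

\begin{proof}
Write $X(\ell_p)=R_p\sum_iG^{(i)}z^i$, where $G^{(0)}=G_p$. Let $i$ run through
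$j$ and the integers smaller than $j$ which are not multiples of $k$. By induction
on $i$,
\[
X_i(\ell_p)=a_{p,i}\,\ell_p^{\,r-i}G_p+\ell_p^{\,r}G^{(i)} .
\]
Indeed, for $i<j$ the left side vanishes, which forces $a_{p,i}=0$ and
$G^{(i)}=0$. The case $i=j$ gives the last assertion, because $w_j(p)$ is a
nonzero multiple of $X_j(\ell_p)(p)$.

If all $a_{p,j}$ were zero, then $X_0\wedge X_j$ would be divisible by
$\prod\ell_p^{\,r_p}$, of degree $3n-1>2n-j$. This would give $X_j=0$.
\end{proof}

We now compare the centres of the lines through a singular point $p$. A linear
form $x$ with $x(p)=1$ defines an affine chart centred at $p$, with field
$Y=\X-\X(x)\E$. The linear coordinates in this chart are the linear forms
vanishing at $p$.

Given $L\ni p$, use the coordinates $t=\ell_p$ and $z$. Thus $L=\{z=0\}$, and
$t=0$ is the line joining $p$ to $o_L$. Since $a_{p,1}=0$,
\begin{equation}\label{polar}
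F_p=zt^r+O(z^3).
\end{equation}
This property determines the line $t=0$ in terms of $F_p$ and $L$. If moreover
$x(o_L)=0$, then
\begin{equation}\label{chart}
Y=\sum_jz^j\big(w_j(1,t)\,\partial_t-X_j(x)(1,t)\,z\partial_z\big).
\end{equation}

We call a vector field $V$ \emph{even along $L$} if $z$ divides $V(z)$ and the
functions $V(t)$ and $V(z)/z$ have no term linear in $z$. We call it
\emph{adapted} if it is even along every line of $\A$ through $p$. The homogeneous
parts of an adapted field are adapted. A field $NE$ is even along $L$ if and only
if $N_z=0$ on $z=0$. By \eqref{polar}, the Hamiltonian field $H$ of $F_p$ is
adapted.

\begin{lemma}\label{l:plane}
The form $x$ can be chosen so that the plane $V_p=\ker x$ contains the centres of
all the lines through $p$. Then $Y$ is adapted. If $m\ge3$, then up to a constant
factor
\begin{equation}\label{norm}
Y=(1+N_2+\dots+N_{m-2})E+cH+(\text{terms of degree}\ge m),
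\end{equation}
where $c\ne0$, the $N_i$ are forms of degree $i$, and each $N_iE$ is adapted.
\end{lemma}

\begin{proof}
If $m=2$, each centre lies on the other line by \eqref{polar}, and we take the
plane spanned by the two centres.

Let $m\ge3$. Lemma \ref{l:sing} gives \eqref{norm} with an additional term $N_1E$.
Replacing $x$ by $x+\lambda$, where $\lambda(p)=0$, multiplies the field by
$(1+\lambda)^{1-n}$ and replaces the coordinates $u$ by $u/(1+\lambda)$. This
changes $N_1$ into $N_1-n\lambda$. Choose $x$ so that $N_1=0$.

Given $L\ni p$, take $\lambda$ with $(x+\lambda)(o_L)=0$. In the new chart the
field is even along $L$, by \eqref{chart} and $X_1=0$. Hence so is $\lambda E$,
that is, $\lambda(o_L)=0$. Thus $x(o_L)=0$.

The remaining assertions follow from \eqref{chart}.
\end{proof}

\subsec{4.2. The projections associated with the centres}

Normalize $\ell_L(o_L)=1$. Let $\pr_L=o_L\otimes\ell_L$ be the projection of
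$\C^3$ onto $o_L$ with kernel $L$. Let $\pr_p$ be the projection onto $V_p$ with
kernel $p$. The relations in the next lemma are those of a Dunkl system
\cite{CHL}, although no Hermitian product has appeared yet.

\begin{lemma}\label{l:proj}
We have $\sum_{L\ni p}\pr_L=\frac{m_p}2\pr_p$ for every singular point $p$, and
$\sum_{L\in\A}\pr_L=n\,\Id$.
\end{lemma}

\begin{proof}
In generic coordinates $(u,v)$ on $V_p$ the lines are $\ell_j=v-t_ju$ and their
centres are $o_j=(-\sigma_j,1-t_j\sigma_j)$. Condition \eqref{polar} reads
\begin{equation}\label{equil}
\sum_{i\ne j}\ell_i(o_j)/\ell_i=0\quad\text{on }\ell_j=0 .
\end{equation}
It gives $(m-1)\sigma_j=\sum_{i\ne j}(t_j-t_i)^{-1}$. Hence $\sum\sigma_j=0$,
$\sum t_j\sigma_j=m/2$ and $\sum t_j^2\sigma_j=\sum t_j$. This is the first
identity.

Summing it over $p\in L$ and using \eqref{count}, we get
$\ell_L\circ\sum_{M\in\A}\pr_M=(2n-n)\ell_L$. The forms $\ell_L$ span the dual
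space, so the second identity follows.
\end{proof}

Adding $f\E$ to $\X$ changes $\dv\X-\sum_LK_L$ by $(2-2n)f$. So there is a unique
representative with $\dv\X=\sum_LK_L$, and we use it from now on. In the
coordinates \eqref{exp} we have $\X=X+K_L\E$, where
\begin{equation}\label{K}
(2n-2)K_L=\dv X-X(I)/I .
\end{equation}
By Lemma \ref{l:weight}, $K_L$ is $j$-regular for $j\in\{k,k'\}$.

\begin{lemma}\label{l:flat}
$d\X=\sum_{L\in\A}K_L\pr_L$.
\end{lemma}

\begin{proof}
The difference $D$ of the two sides is traceless, and its entries have degree
$n-1$. It suffices to show that $D(p)=0$ at every singular point. Then $D$
vanishes at $n+1$ points of each of the $3n$ lines, and so it vanishes
identically.

Let $\X(p)=\lambda p$. Then $K_L(p)=\lambda$ for $L\not\ni p$, so
\[
\sum_LK_L(p)\pr_L=n\lambda\,\Id+\sum_{L\ni p}(K_L(p)-\lambda)\pr_L .
\]
In particular $D(p)p=0$. For $L\ni p$ we have $d\X(p)\,o_L=K_L(p)\,o_L$, because
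$X$ and $K_L$ have no term linear in $z$.

If $m\ge3$, the numbers $K_L(p)$ with $L\ni p$ are all equal, by Lemma
\ref{l:sing}. Then $D(p)$ is scalar on $V_p$, by Lemma \ref{l:proj}. If $m=2$,
then $D(p)o_L=(1-n)\lambda\,o_L$ for both lines, so $D(p)$ is again scalar on
$V_p$. Since the trace is zero, $D(p)=0$.
\end{proof}

We need the following consequence of the Kempf--Ness theorem; see \cite{dBP}.
\emph{Given $N>3$ distinct lines in $\PP$ such that every point lies on fewer than
$2N/3$ of them, there is a Hermitian product on $\C^3$ for which the orthogonal
projections onto their normals add up to $(N/3)\,\Id$.} It applies to $\A$, since
$m_p\le n+1<2n$. The first step of the next proof is the frame potential argument
of de Borbon and Panov \cite{dBP}.

\begin{lemma}\label{l:herm}
For this Hermitian product, $o_L$ is orthogonal to $L$ for every $L\in\A$.
\end{lemma}

\begin{proof}
Two lines of $\A$ share exactly one singular point, and each line has $n+1$ of
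them. So any matrices $T_L$ satisfy, for the Frobenius norm,
\begin{equation}\label{frob}
\sum_p\Big\|\sum_{L\ni p}T_L\Big\|^2=\Big\|\sum_LT_L\Big\|^2+n\sum_L\|T_L\|^2 .
\end{equation}
Let $\pr'_L$ and $\pr'_p$ be the orthogonal projections onto $L^\perp$ and
$p^\perp$. For $T_L=\pr'_L$ the right side of \eqref{frob} is $6n^2$, which equals
$\sum_pm_p^2/2$ by \eqref{count}. The matrix $\sum_{L\ni p}\pr_L'$ is Hermitian,
has trace $m_p$ and kills $p$, so its squared norm is at least $m_p^2/2$. Equality
must hold, and therefore
\[
\sum_{L\ni p}\pr'_L=\frac{m_p}2\,\pr'_p .
\]
Represent the singular points by unit vectors. For $\nu\in L$ we obtain
\begin{equation}\label{tight}
\sum_{p\in L}\frac{m_p}2|\langle\nu,p\rangle|^2
=2n|\nu|^2-\sum_{M\in\A}|\pr'_M\nu|^2=n|\nu|^2 .
\end{equation}

Write $\ell_L=\langle\,\cdot\,,e_L\rangle$ with $|e_L|=1$, and $o_L=e_L+\nu_L$
with $\nu_L\in L$. Write also $\pr_p-\pr'_p=p\otimes\psi_p$, where $\psi_p$ is a
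linear form with $\psi_p(p)=0$. For $T_L=\nu_L\otimes\ell_L$, Lemma \ref{l:proj}
gives $\sum_LT_L=0$ and $\sum_{L\ni p}T_L=\frac{m_p}2\,p\otimes\psi_p$. That is,
\begin{equation}\label{split}
\sum_{L\ni p}\langle\nu_L,p\rangle\,\ell_L=\frac{m_p}2\psi_p,\qquad
\sum_{L\ni p}(\pr'_p\nu_L)\otimes\ell_L=0 .
\end{equation}
By \eqref{frob} and \eqref{tight},
\begin{equation}\label{energy}
\sum_p\frac{m_p^2}4|\psi_p|^2=n\sum_L|\nu_L|^2
=\sum_p\frac{m_p}2\sum_{L\ni p}|\langle\nu_L,p\rangle|^2 .
\end{equation}

For $L\ni p$, the relation $\pr_po_L=o_L$ gives
$\langle\nu_L,p\rangle=\psi_p(e_L)+\psi_p(\nu_L)$. Since
$\sum_{L\ni p}\psi_p(e_L)\ell_L=\frac{m_p}2\psi_p$, the first identity in
\eqref{split} gives $\sum_{L\ni p}\psi_p(\nu_L)\ell_L=0$. Evaluating at the vector
dual to $\psi_p$, we get $\sum_{L\ni p}\psi_p(\nu_L)\overline{\psi_p(e_L)}=0$.
Hence
\[
\sum_{L\ni p}|\langle\nu_L,p\rangle|^2
=\frac{m_p}2|\psi_p|^2+\sum_{L\ni p}|\psi_p(\nu_L)|^2 .
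\]
Comparison with \eqref{energy} shows that $\psi_p(\nu_L)=0$ whenever $p\in L$.

If $\psi_p=0$, then $\nu_L\perp p$ for all $L\ni p$. If $\psi_p\ne0$, the vectors
$\pr'_p\nu_L\in L$ all lie in the one-dimensional space $p^\perp\cap\ker\psi_p$.
So at most one of them is nonzero, and by \eqref{split} all of them vanish.

Thus $\nu_L$ is orthogonal or parallel to each of the $n+1\ge3$ singular points of
$L$. This forces $\nu_L=0$.
\end{proof}

In particular $V_p=p^\perp$. From now on we scale $z$ and the forms $\ell_p$ to
have norm $1$, so that $(t,z)$ are orthonormal coordinates on $V_p$. The centre of
the line $t=cz$ is then proportional to $(1,-\bar c)$. With $R(t)=R_p(t,1)$,
condition \eqref{equil} for this line becomes
\begin{equation}\label{roots}
(1+|c|^2)R''(c)=2r\,\bar c\,R'(c)\qquad\text{for every root $c$ of $R$.}
\end{equation}

\subsec{4.3. Existence of a reflection in each invariant line}

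We fix $L\in\A$ and \emph{assume that $k'$ exists}. We shall reach a contradiction
by counting the zeros of $w_k$ and $w_{k'}$. First we study when these forms can
vanish identically.

\begin{lemma}\label{l:radial}
If $j\in\{k,k'\}$ and $w_j=0$, then $a_{p,j}\ne0$ for every $p\in L$ with
$r_p\ge2$. The forms $w_k$ and $w_{k'}$ are not both zero.
\end{lemma}

\begin{proof}
For a singular point $q\in L$ let $v_q\in L\cap V_q$ be the vector with
$\ell_q(v_q)=1$. Let $c_1,\dots,c_r$ be the roots belonging to $q$. Put
$\omega_i=(1+|c_i|^2)^{-1}$ and
\[
S_l=\sum_ic_i^{\,l},\qquad \alpha_{q,l}=\sum_i\omega_ic_i^{\,l}.
\]
By \eqref{roots}, $\omega_i=1-\frac{c_i}r\sum_{h\ne i}(c_i-c_h)^{-1}$. Hence
\[
\alpha_{q,l}=S_l-\frac1{2r}\Big(\sum_{s=0}^lS_sS_{l-s}-(l+1)S_l\Big).
\]
By Lemma \ref{l:weight} and Newton's identities, the series
$\sum_l\alpha_{q,l}z^l$ is $j$-regular, and
\[
\alpha_{q,0}=\frac{m_q}2,\qquad
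\alpha_q:=\alpha_{q,j}=-\frac{j(j+1)}{2r}\,a_{q,j}.
\]

The centre of the line $\ell_q-c_iz=0$ has component $\omega_iv_q$ in $L$. So Lemma
\ref{l:proj} gives $\sum_q\frac{m_q}2\ell_q(u)v_q=nu$ for $u\in L$. Apply the
identity of Lemma \ref{l:flat} to $z\partial_z$ and to a constant vector $u\in L$,
and take the components in $L$. With $K=K_L$ we get
\begin{align*}
z\partial_zX+(z\partial_zK)E
 &=-\sum_qv_q\,X(\ell_q)\sum_{l\ge1}\alpha_{q,l}\,z^l\ell_q^{-l},\\
\partial_uX+(\partial_uK)E-(n-1)Ku
 &=\sum_qv_q\,\ell_q(u)X(\ell_q)\sum_{l\ge0}\alpha_{q,l}\,z^l\ell_q^{-l-1}.
\end{align*}
Suppose that $w_j=0$, so that $X_j=\xi E$ for a form $\xi$. Let $\varphi$ be the
sum of $\xi$ and the coefficient of $z^j$ in $K$. It is a form of degree $n-1-j$.
The coefficients of $z^j$ in the two identities give
\begin{align*}
\sum_q\alpha_qv_q\,X_0(\ell_q)\,\ell_q^{-j}&=-j\varphi E,\\
\sum_q\alpha_qv_q\,\ell_q(u)X_0(\ell_q)\,\ell_q^{-j-1}
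 &=(\partial_u\varphi)E-(n-1)\varphi u .
\end{align*}
Differentiate the first along $u$ and use the second. For the rational vector
field $g=\sum_q\alpha_qv_q\ell_q^{1-j}$ the result is
\begin{equation}\label{dg}
dg\cdot dX_0=j(j-1)n\,\varphi\,\Id .
\end{equation}
By Lemma \ref{l:weight}, $g\ne0$. Since $g$ is homogeneous of degree $1-j\neq0$
and $J\ne0$, it follows that $\varphi\ne0$ and $\det dg\ne0$.

Suppose that $r_p\ge2$ and $a_{p,j}=0$. Use coordinates $(x,t)$ on $L$ with
$t=\ell_p$. The function $\gamma=\ell_p(g)$ is nonzero, and it is regular at $p$.
So its expansion begins with a nonzero multiple of $t^sx^{1-j-s}$, for some
$s\ge0$. By \eqref{dg}, $\gamma$ is annihilated by the field $\partial_xX_0$. At
$x=1$ this field is
\[
(A+O(t))\,\partial_x+O(t^2)\,\partial_t,\qquad A\ne0 .
\]
This gives $A(1-j-s)=0$, a contradiction.

Finally, suppose that $w_k=w_{k'}=0$, and let $g$ and $g'$ be the two fields. By
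\eqref{dg}, $dg'=\chi\,dg$ for a nonzero function $\chi$, homogeneous of degree
$k-k'\neq0$. Differentiating, we find that $d\chi$ is proportional to the
differentials of both components of $g$. These are independent, so $\chi$ is
constant. This is a contradiction.
\end{proof}

\begin{lemma}\label{l:alpha}
The form $w_{k'}$ vanishes to order at least $2$ at every $p\in\N_k$.
\end{lemma}

\begin{proof}
Here $R_p=t^k+az^k$ with $a\ne0$. Let $\zeta$ be a primitive $k$th root of unity.
The substitution $z\mapsto\zeta z$ preserves $F_p$ up to a factor, so it preserves
the space of adapted fields. It multiplies the term of index $j$ in \eqref{chart}
by $\zeta^j$.

Consider the homogeneous part of $Y$ of degree $k'+1$, and take its component with
eigenvalue $\zeta^{k'}$. This component is adapted. It comes only from the index
$j=k'$, so it equals
\[
z^{k'}(A\,t\partial_t+B\,z\partial_z),
\]
where $A$ is the coefficient of $t$ in $w_{k'}(1,t)$. It is tangent to a line
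$t=cz$ with $c\ne0$, so $A=B$. It is even along this line, so the derivative of
$Az^{k'}$ in the direction $(1,-\bar c)$ vanishes there. Hence $A=0$. Moreover
$w_{k'}(p)=0$ by Lemma \ref{l:weight}.
\end{proof}

\begin{lemma}\label{l:beta}
Let $p\in\N_{k'}$. There is a constant $c'\ne0$ such that
\begin{equation}\label{wk}
w_k(1,t)=c'a_{p,k}\,t^{k'-k}+O(t^{k'-k+1}).
\end{equation}
Moreover, $w_k$ vanishes to order at least $2$ at $p$.
\end{lemma}

\begin{proof}
Here $r=k'$. We can write $F_p=F+\sigma z^{r+1}$, where $\sigma\ne0$,
$F=zt^r+\cdots$, and all exponents of $z$ in $F$ are congruent to $1$ modulo $k$.

We claim that all the forms $N_i$ in \eqref{norm} vanish. Suppose that
$N=N_i\ne0$, where $2\le i\le r-1$. Comparing the expressions for $Y(z)/z$ in
\eqref{chart} and \eqref{norm}, we see that all exponents of $z$ in $N$ are
multiples of $k$. Consider the second transvectant
\[
(F_p,N)^{(2)}=(F_p)_{tt}N_{zz}-2(F_p)_{tz}N_{tz}+(F_p)_{zz}N_{tt}.
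\]
By \eqref{polar} its restriction to $z=0$ is $-2rt^{r-1}N_{tz}$. This is zero,
because $NE$ is adapted. The transvectant is covariant, so the same holds on every
line through $p$. Hence
\begin{equation}\label{transv}
(F,N)^{(2)}+\sigma r(r+1)z^{r-1}N_{tt}=(F+\sigma z^{r+1})\,U,
\end{equation}
where $U$ is a form of degree $i-4$, and $U=0$ if $i<4$.

All exponents of $z$ in $(F,N)^{(2)}$ are congruent to $-1$ modulo $k$. It follows
that all exponents of $z$ in $U$ are congruent to $-2$. Indeed, let $l$ be the
least exponent which is not. Then $l+1<r-1$, and $z^{l+1}$ would occur on the
right side of \eqref{transv} but not on the left.

Since $k\nmid r$, equation \eqref{transv} now splits into $(F,N)^{(2)}=FU$ and
$r(r+1)N_{tt}=z^2U$. Therefore
\[
z^2(F,N)^{(2)}=r(r+1)\,FN_{tt}.
\]
Let $z^lt^{i-l}$ be the monomial of $N$ with the least $l$. The coefficient of
$z^{l+1}$ in the last identity gives
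\[
(r-1)\,l(l-1)-2l(i-l)=(r+1)(i-l)(i-l-1).
\]
This simplifies to $2rl=(r+1)i$. Hence $r\mid i$, which is impossible. The claim is
proved.

Up to a constant factor we thus have
$Y(t)=t+c\,\partial_zF_p+(\text{terms of degree}>r)$. By \eqref{chart}, the
coefficient of $z^k$ gives \eqref{wk}. This completes the proof when $k'\ge k+2$.

Let $k'=k+1$. Then $R(t)=t^r+at+\sigma$ with $a=a_{p,k}$ and $r\ge3$, and we must
show that $a=0$. The roots of $R$ are distinct and nonzero, and \eqref{roots} gives
\begin{equation}\label{tri}
c^{\,r-1}\big(r-1-(r+1)|c|^2\big)=2a|c|^2
\end{equation}
for each root $c$. Suppose that $a\ne0$. Then $c^{\,r-1}/a$ is real. Since
$\sigma=-c(c^{\,r-1}+a)$, all the roots are real multiples of $\sigma/a$.

If $r\ge4$, this contradicts $\sum c^2=0$. If $r=3$, then $c^2/|c|^2$ is the same
for the three roots. By \eqref{tri} they have the same modulus, which is
impossible for three distinct points of a real line through $0$.
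\end{proof}

\begin{proposition}\label{p:mirror}
All the weights of $L$ are multiples of $k\ge2$. Hence $\F$ is preserved by a
unitary reflection of order $k$ with mirror $L$.
\end{proposition}

\begin{proof}
Suppose that $k'$ exists. Recall that $w_j$ has degree $n+1-j$, and that $L$ has
$n+1$ singular points. By Lemma \ref{l:weight}, $w_j\ne0$ implies
$\N_j\ne\emptyset$.

We first show that $w_{k'}\neq0$. If $w_k=0$, this follows from Lemma
\ref{l:radial}. If $w_k\ne0$, take $p\in\N_k$. Then $r_p=k\ge2$ and $a_{p,k'}=0$,
so Lemma \ref{l:radial} again gives $w_{k'}\ne0$.

Now take $p\in\N_{k'}$. If $w_k=0$, then $a_{p,k}=0$ by \eqref{wk}, contrary to
Lemma \ref{l:radial}. So $w_k\neq0$ as well.

The sets $\N_k$ and $\N_{k'}$ are disjoint. Counting zeros by means of Lemmas
\ref{l:weight}, \ref{l:alpha} and \ref{l:beta}, we get
\[
n+1-k\ge n+1-|\N_k|+|\N_{k'}|,\qquad
n+1-k'\ge n+1-|\N_{k'}|+|\N_k| .
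\]
Their sum gives $k+k'\le0$, which is absurd.

Thus the field \eqref{exp} is invariant under $z\mapsto e^{2\pi i/k}z$. This
reflection is unitary by Lemma \ref{l:herm}.
\end{proof}

\subsec{4.4. The configurations of the invariant straight lines}

\begin{theorem}\label{t:red}
A reduced convex foliation of degree $n\ge2$ is projectively equivalent over $\C$
to \textup{(I)}, \textup{(III)}, \textup{(IV)} or \textup{(V)}, with
$\varepsilon=1$.
\end{theorem}

\begin{proof}
Let $W$ be the group generated by the reflections of Proposition \ref{p:mirror}.
It permutes the lines of $\A$. Every line of $\A$ contains at least three
intersection points, so $\A$ contains four lines in general position. Hence an
element of $W$ which preserves each line is scalar. The determinants of the
elements of $W$ lie in a finite group, so $W$ is finite. It is irreducible, since
otherwise all the lines but at most one would be concurrent.

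Every mirror of $W$ belongs to $\A$. Indeed, the product of the equations of the
mirrors in one $W$-orbit is a relative invariant. Its character is nontrivial on a
reflection exactly when the mirror lies in that orbit \cite[Chapter 6]{OT}. For an
orbit outside $\A$ this character would be trivial on all the generators of $W$,
which is impossible.

By the classification of Shephard and Todd \cite{ST}, $\A$ is therefore one of the
following arrangements, where $e\ge2$; see \cite{OT}.
\[
\begin{array}{l|ccccccc}
\text{group}&G(e,e,3)&G(e,1,3)&G_{23}&G_{24}&G_{25}&G_{26}&G_{27}\\ \hline
\text{lines}&3e&3e+3&15&21&12&21&45\\
\text{intersection points}&e^2+3&e^2+3e+3&31&49&21&57&201
\end{array}
\]
By Lemma \ref{l:sing} the intersection points are exactly the singular points, and
they are all nondegenerate. So there are $n^2+n+1$ of them. This excludes $G_{24}$,
$G_{27}$ and $G(e,e,3)$ for $e\ge3$.

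The remaining arrangements are those of the reduced convex foliations of
\cite[Table 1.1]{MP}. System (I) gives $G(2,2,3)$ for $n=2$ and $G(n-1,1,3)$ for
$n\ge3$. Systems (III), (IV) and (V) give $G_{25}$, $G_{23}$ and $G_{26}$,
respectively.

Finally, $\A$ determines $\F$. If $\X$ and $\X'$ have degree $n$ and leave the same
$3n$ lines invariant, then $\det(\E,\X,\X')$ vanishes on these lines. Its degree is
$2n+1<3n$, so it is zero.
\end{proof}

\subsec{5. Real normal forms and proof of the main results}

\begin{proof}[Proof of the Main Theorem]
Systems (I)--(V) are equivalent over $\C$ to the reduced convex foliations of
\cite{MP}. Systems (VI) are convex by \eqref{top}, and they have $n+2<3n$ distinct
invariant lines. For (VII) we have $PX(Q)-QX(P)=ny^{2n-1}$. This proves the
sufficiency. Over $\C$ the necessity follows from Theorems \ref{t:mult} and
\ref{t:red}.

Now let the system be real and let $n\ge3$. Complex conjugation is an
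antiprojective involution $\tau$ preserving $\F$. We go through the complex normal
forms.

\smallskip\noindent\textbf{System (I).}
Exactly three points lie on $n+1$ invariant lines, and $\tau$ permutes them. In
coordinates with these vertices, $\X$ is congruent modulo $\E$ to a unique field
$\sum b_ix_i^n\partial_{x_i}$, and all $b_i$ are nonzero.

If $\tau$ fixes the three points, the coordinates and the $b_i$ can be taken real.
Rescaling and permuting the coordinates, and rescaling time, we get (I). If $\tau$
exchanges two of the points, we may take the coordinates $(w,\bar w,z)$ with
$b_2=\bar b_1$ and $b_3$ real. Rescaling $w$ and time, we get (II).

\smallskip\noindent\textbf{Systems (III) and (V).}
The nine points lying on exactly four lines are the base points of the Hesse
pencil. They form an affine plane over $\mathbb F_3$. The projective symmetries of
either configuration form the Hessian group, which acts on this plane as the group
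of affine maps of determinant $1$ \cite{AD}.

The usual conjugation acts with determinant $-1$. So the antiprojective symmetries
correspond bijectively to the affine maps of determinant $-1$. The involutions
among these are the affine reflections, and they are all conjugate under the
Hessian group. Hence there is only one real form.

\smallskip\noindent\textbf{System (IV).}
For $\varepsilon=1$ the projective symmetries of the configuration form the
icosahedral group $A_5$, and they are real. So $\tau$ is the usual conjugation
composed with an element $g\in A_5$ such that $g^2=1$. All the involutions of
$A_5$ are conjugate to $(x,y)\mapsto(-x,-y)$. The substitution
$(x,y)\mapsto(ix,iy)$ shows that the second real form is (IV) with
$\varepsilon=-1$.

\smallskip\noindent\textbf{Systems (VI).}
The origin is the only singular point with zero linear part, and the line at
infinity is the only invariant line which misses it. So both are real, and $p_n$
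and $q_n$ can be taken real.

\smallskip\noindent\textbf{System (VII).}
The two invariant lines have different multiplicities, $n+1$ and $2n-1$. So they
are real, and so are the two singular points. The coordinates in the proof of
Proposition \ref{p:VII} can therefore be taken real.

\smallskip
In every case, the line at infinity of the original system corresponds to a real
invariant line of the normal form.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion is Theorem \ref{t:red}. The foliations (I), (III), (IV) and (V)
have inequivalent configurations. They differ from (VI) and (VII), and these differ
from each other, by the number of distinct invariant lines. In (VI) the origin and
the line at infinity are intrinsic. So two such foliations are equivalent if and
only if their maps $[p_n:q_n]$ are conjugate.
\end{proof}

\end{document}
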